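\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[colorlinks]{hyperref}

\title{Ends of Ricci Shrinkers:\\ Splitting via Transport and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\maketitle

\begin{abstract}
Bertellotti and Buzano proved that the $\F$-limits of the blow-ups of a Ricci shrinker at a point $q$ split a line if the integral curve of $\nabla f$ through $q$ goes to infinity with bounded scalar curvature, and that in dimension four the limits and the convergence are smooth. We give a short proof of these results. The splitting comes from the equality case of Talagrand's inequality and of the log-Harnack inequality, and uses no regularity theory for the limit. The four-dimensional convergence is proved on the smooth shrinker, using self-similarity and a known integral bound for the curvature radius.
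\end{abstract}

\section{Introduction}

The purpose of this article is to give a short proof of a theorem of Bertellotti and Buzano \cite{BB}, which describes a Ricci shrinker at infinity along one integral curve of $\nabla f$ and assumes nothing about the curvature elsewhere.

A \emph{Ricci shrinker} is a complete, connected Riemannian manifold $(M^n,g)$ together with a smooth function $f$ such that
\begin{equation}\label{shrinker}
\Ric+\nabla^2f=\tfrac12 g,\qquad S+|\nabla f|^2=f.
\end{equation}
Here $S$ is the scalar curvature, and the second equation only fixes the additive constant in $f$. Let $(\phi_\sigma)_{\sigma\in\R}$ be the flow of $\nabla f$ and put $\psi_t=\phi_{-\log|t|}$. Then $g_t=|t|\psi_t^*g$, for $t<0$, is a Ricci flow with $g_{-1}=g$. (The singular time is $0$ here and $1$ in \cite{BB}.) We consider points $q\in M$ such that
\begin{equation}\label{hyp}
\phi_\sigma(q)\to\infty\ \text{ as }\sigma\to\infty,\qquad L:=\sup_{\sigma\geq0}S(\phi_\sigma(q))<\infty.
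\end{equation}
The second condition is the Type~I bound $S(q,t)\leq L/|t|$ for $t\in[-1,0)$.

When the curvature of $M$ is bounded, the rescaled flows $(M,\lambda_kg_{t/\lambda_k},q)$ with $\lambda_k\to\infty$ subconverge smoothly to a Ricci shrinker, by Naber \cite{Na}, Enders--M\"uller--Topping \cite{EMT} and Mantegazza--M\"uller \cite{MM}. Munteanu and Wang \cite{MW} used this to study the ends of four-dimensional shrinkers with bounded scalar curvature. In general one equips the rescaled flows with a conjugate heat kernel based at $(q,0)$ and uses Bamler's $\F$-convergence \cite{Ba2}, which Li and Wang \cite{LW1,LW2} made available on all shrinkers. We call any future continuous subsequential limit $(\X,(\mu^\infty_t)_{t<0})$ a \emph{blow-up limit at $q$}; see Section~\ref{sec-sing}. The following three results are Theorems 1.6--1.8 of \cite{BB}, the first with a weaker hypothesis allowed.

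\begin{theorem}[Splitting of Blow-up Limits]\label{thm-split}
Let $(M^n,g,f)$ be a Ricci shrinker and let $q\in M$ satisfy \eqref{hyp} or, more generally,
\begin{equation}\label{weakhyp}
\lim_{\sigma\to\infty}e^{-\sigma}f(\phi_\sigma(q))>0.
\end{equation}
Then every blow-up limit at $q$ is a product $\X\simeq\widetilde\X\times\R$ of metric flows over $(-\infty,0)$. Its regular and singular parts split accordingly, as $\widetilde\reg\times\R$ and $\widetilde\s\times\R$.
\end{theorem}

\begin{theorem}[Smoothness in Dimension Four]\label{thm-four}
Let $n=4$, let $q$ satisfy \eqref{hyp}, and let $\X$ be the blow-up limit at $q$ along scales $\lambda_k\to\infty$. Then $\X$ is the smooth Ricci flow of a shrinker $N\times\R$, where $N$ is a three-dimensional Ricci shrinker. With $x_k=\phi_{\log\lambda_k}(q)$, we have $(M,g,x_k)\to(N\times\R,x_\infty)$ in the pointed smooth Cheeger--Gromov sense, after passing to a subsequence to fix the point $x_\infty$. The limit is flat $\R^4$ if and only if $S(x_k)\to0$.
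\end{theorem}

\begin{theorem}[Limits along an Integral Curve]\label{thm-ends}
Let $n=4$, let $q$ satisfy \eqref{hyp}, and let $x_k\to\infty$ along the integral curve of $\nabla f$ through $q$. Then a subsequence of $(M,g,x_k)$ converges in the pointed smooth Cheeger--Gromov sense to a Ricci shrinker $N\times\R$. The factor $N$ is $\R^3$, $\mathbb S^3/\Gamma$, $\mathbb S^2\times\R$ or a $\Z_2$ quotient of the latter, and it is $\R^3$ if and only if $S(x_k)\to0$ along the subsequence.
\end{theorem}

In \cite{BB}, the blow-ups are first approximated by flows based at regular times, so that the structure theory of \cite{Ba3,LW2} applies to $\X$. Following Li and Wang \cite{LW3}, the rescaled potentials are then shown to converge smoothly on the regular part to a function with parallel gradient, and \cite[Theorem~15.50]{Ba3} extends the splitting over the singular set. Smoothness in dimension four is deduced from the orbifold structure of singular shrinkers. More recently, Li and Zhang \cite[Section~8]{LZ} proved a splitting result under a global bound on $S$, again through a parallel gradient on the regular part.

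Our proof of Theorem~\ref{thm-split} needs none of these steps and is independent of \cite{Ba3}. Far out on $M$, the $1$-Lipschitz function $2\sqrt f$ is almost Gaussian under the conjugate heat kernels, with the largest variance that a $1$-Lipschitz function can have. In the limit this forces equality in two entropy inequalities. The equality cases produce the translations, the Pythagorean formula and the product form of the kernels. That such a function should split off a Gaussian factor is a familiar principle for weighted manifolds and RCD spaces \cite{CZ,GKKO,Han}, and Chow and Koirala \cite{CK} proved a related rigidity theorem for smooth Ricci flows. The point of Proposition~\ref{criterion} below is that it requires no differential calculus on the limit.

For Theorem~\ref{thm-ends} we work only with smooth manifolds. By self-similarity, a far away point of curvature radius $\delta$ lies near a tube of radius about $\delta$ and unit length on which the curvature radius is comparably small. An integral bound for the curvature radius excludes such tubes at suitable times, and pseudolocality covers the other times. This bound, Proposition~\ref{tools}(d), is due to Bamler \cite{Ba3} and, on shrinkers, to Li and Wang \cite{LW2}. It is a deep result, and it is the only consequence of the partial regularity theory that we use. We neither use nor reprove the general structure results \cite[Theorems~1.3 and~1.4]{BB}, and we quote no result of \cite{BB} in the proofs.

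Section~\ref{sec-heat} contains the heat kernel facts and the Gaussian limit. Section~\ref{sec-flow} proves a splitting criterion for metric flows. Section~\ref{sec-blow} proves Theorem~\ref{thm-split}, then Theorem~\ref{thm-ends}, and finally Theorem~\ref{thm-four}.

\section{Heat Kernels on Ricci Shrinkers}\label{sec-heat}

We write $\square=\partial_t-\Delta$, $W_p$ for the Wasserstein distances, and $\Ent(\eta|\nu)=\int\log\frac{d\eta}{d\nu}\,d\eta$ for the relative entropy. The Gaussian measure on $\R$ with mean $m$ and variance $2\tau$ is denoted by $\gamma_{m,\tau}$.

On every shrinker $S\geq0$ and $f$ is proper, and $F(\cdot,t)=|t|\,f\circ\psi_t$ satisfies
\begin{equation}\label{F}
\partial_tF=-|t|S,\qquad |\nabla F|^2=F-t^2S,\qquad \square F=-\tfrac n2;
\end{equation}
see \cite[Section~2]{LW1}. In particular $F(x,0):=\lim_{t\nearrow0}F(x,t)$ exists, and \eqref{weakhyp} says that $F(q,0)>0$. As observed in \cite{BB}, this follows from \eqref{hyp}. Indeed, $F(q,t)-L|t|=|t|(f(\psi_t(q))-L)$ is then non-decreasing on $[-1,0)$ by \eqref{F}, and it is positive for $t$ close to $0$.

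\subsection{Kernels at Regular and Singular Times}\label{sec-sing}

The following is proved in \cite[Sections~3, 6 and~7]{LW1} and \cite[Sections~3 and~6]{LW2}. Metric flows are recalled in Section~\ref{sec-flow}.

\begin{prop}[Basic Properties of the Heat Kernel]\label{kernel}
The flow $(M,g_t)$ has a heat kernel $K(x,t;y,s)$, the increasing limit of the Dirichlet kernels of an exhaustion of $M$. The measures $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_s$ have mass one and make $(M,g_t)$ an $H_n$-concentrated metric flow, where $H_n$ depends only on $n$. There is a constant $A$, depending on the shrinker, such that
\begin{equation}\label{upper}
K(x,t;y,s)\leq e^A(4\pi(t-s))^{-n/2}.
\end{equation}
Moreover, $\nu=\nu_{x,t;s}$ satisfies Talagrand's inequality with respect to $g_s$:
\begin{equation}\label{talagrand}
W_2(\eta,\nu)^2\leq4(t-s)\Ent(\eta|\nu)\quad\text{for all probability measures }\eta.
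\end{equation}
\end{prop}

Here \eqref{talagrand} is the consequence, by the Otto--Villani theorem \cite[Theorem~22.17]{Vi}, of the log-Sobolev inequality $\Ent(h\nu|\nu)\leq(t-s)\int h^{-1}|\nabla h|^2d\nu$ of Hein and Naber \cite{HN}, proved for shrinkers in \cite[Section~6]{LW1}.

If $w$ is smooth with $w\geq0$ and $\square w\geq0$ on $M\times[s,t]$, then Green's formula on the exhaustion gives
\begin{equation}\label{duhamel}
w(x,t)\geq\int w\,d\nu_{x,t;s}+\int_s^t\!\!\int\square w\,d\nu_{x,t;t'}\,dt'.
\end{equation}
If instead $w$ and $\square w$ are bounded, then \eqref{duhamel} holds with equality, as one sees by applying it to $C(1+t'-s)\pm w$.

Kernels based at the singular time are defined as in \cite{MM,BB}. Let $t_i\nearrow0$. By \eqref{upper} and interior parabolic estimates, a subsequence of $K(q,t_i;\cdot,\cdot)$ converges locally smoothly to a solution $v$ of the conjugate heat equation on $M\times(-\infty,0)$. No mass escapes, because $F(\cdot,s)$ is proper and $\int F\,d\nu_{q,t_i;s}\leq F(q,s)+\frac n2|s|$ by \eqref{F} and \eqref{duhamel}. Hence $d\mu_s=v(\cdot,s)\,dV_s$ is the weak limit of $\nu_{q,t_i;s}$. It follows that $(\mu_s)$ is a conjugate heat flow with variance at most $H_n|s|$, and that $v>0$.

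Since $\lambda g_{t/\lambda}=\phi_{\log\lambda}^*g_t$, blowing up amounts to moving the basepoint. Given $\lambda_k\to\infty$, put
\begin{equation*}
x_k=\phi_{\log\lambda_k}(q),\qquad \mu^k_t=(\phi_{\log\lambda_k})_*\mu_{t/\lambda_k},\qquad d\mu^k_t=v_k(\cdot,t)\,dV_t.
\end{equation*}
The $k$-th blow-up is then isometric to $(M,g_t,\mu^k_t)_{t<0}$, and $\mu^k_t$ is the weak limit of $\nu_{x_k,\lambda_kt_i;t}$ as $i\to\infty$. By Bamler's compactness theorem \cite[Section~7]{Ba2}, a subsequence of these pairs $\F$-converges, within a correspondence and on compact time-intervals, to an $H_n$-concentrated, future continuous pair $(\X,(\mu^\infty_t)_{t<0})$ in which each $\mu^\infty_t$ has full support. These are the blow-up limits of the introduction.

\subsection{The Distribution of the Potential}

\begin{lemma}[Gaussian Limit]\label{gauss}
The function $\rho=2\sqrt{F+1}$ is $1$-Lipschitz on each time-slice. For $x\in M$, $s<t<0$ and $\xi\in\R$,
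\begin{equation*}
\left|\int e^{i\xi(\rho-\rho(x,t))}\,d\nu_{x,t;s}-e^{-\xi^2(t-s)}\right|\leq\frac{C(n,s,\xi)}{\rho(x,t)}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{F}, at any time $t'$ we have
\begin{equation*}
1-|\nabla\rho|^2=\frac{4(1+t'^2S)}{\rho^2}\in(0,1],\qquad \square\rho=\frac{|\nabla\rho|^2-n}{\rho}.
\end{equation*}
Therefore $w=e^{i\xi\rho-\xi^2(t'-s)}$ and $\square w=\big(i\xi\square\rho-\xi^2(1-|\nabla\rho|^2)\big)w$ are bounded on $M\times[s,t]$. Estimating $1-|\nabla\rho|^2$ by its square root gives
\begin{equation*}
|\square w|\leq C(n,s,\xi)\,\rho^{-1}\sqrt{1+S}.
\end{equation*}
Since \eqref{duhamel} is an equality for $w$, the lemma follows from the Cauchy--Schwarz inequality and the two bounds
\begin{equation*}
\int\rho^{-2}\,d\nu_{x,t;t'}\leq\frac{e^{2(t-t')}}{\rho(x,t)^2},\qquad m(t'):=\int S\,d\nu_{x,t;t'}\leq\frac{n}{2(t-t')}.
\end{equation*}
The first holds by \eqref{duhamel}, because \eqref{F} gives $\square\rho^{-2}\geq-2\rho^{-2}$. The second is known from \cite{Ba1}. To prove it, combine $\square S\geq\frac2nS^2$ with \eqref{duhamel} and the semigroup property to get
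\begin{equation*}
m(t')+\frac2n\int_{t'}^{t''}m^2\leq m(t'')\leq S(x,t)\qquad\text{for }t'<t''<t.
\end{equation*}
So the solution of $\dot y=\frac2ny^2$ with $y(t')=m(t')$ cannot blow up before time $t$, which is the claim.
\end{proof}

\section{Splitting of Metric Flows}\label{sec-flow}

\subsection{Background and the Log-Harnack Inequality}

A metric flow \cite[Section~3]{Ba2} consists of complete separable metric spaces $(\X_t,d_t)$ and probability measures $\nu_{y;s}$ on $\X_s$, for $y\in\X_t$ and $s\leq t$. They satisfy $\nu_{y;t}=\delta_y$, the reproduction formula, and a gradient estimate for heat flows. With $\Phi$ the distribution function of $\gamma_{0,1}$, the gradient estimate includes the inequality
\begin{equation}\label{axiom}
\Phi^{-1}(\nu_{z;s}(B))\leq\Phi^{-1}(\nu_{y;s}(B))+\frac{d_t(y,z)}{\sqrt{t-s}}
\end{equation}
for $y,z\in\X_t$, $s<t$ and Borel sets $B\subseteq\X_s$. Thus these measures have a common support, and $\X$ has \emph{full support} if it is always $\X_s$. The $W_1$-distance between two conjugate heat flows is non-decreasing in time; in particular $W_1(\nu_{y;s},\nu_{z;s})\leq d_t(y,z)$. The flow is \emph{$H$-concentrated} if $\iint d_s^2\,d\nu_{y;s}\,d\nu_{z;s}\leq d_t(y,z)^2+H(t-s)$. The product $\X\times\R$ is the metric flow with the Pythagorean distance and the kernels $\nu_{y;s}\otimes\gamma_{\sigma,t-s}$ at $(y,\sigma)$.

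An $H$-concentrated flow of full support is \emph{(future) continuous} at $t$ if $(\X_{t'},d_{t'},\mu_{t'})$ is (right) continuous at $t'=t$ in the Gromov--$W_1$ sense, for one or equivalently every conjugate heat flow of finite variance. These properties pass to $\X\times\R$. We use two facts from \cite[Section~4]{Ba2} about $H$-concentrated flows of full support.
\begin{enumerate}[(M1)]
\item A flow over $(-\infty,0)$ is continuous at all but countably many times. At a continuity time $t$ we have $d_t(y,z)=\lim_{s\nearrow t}W_1(\nu_{y;s},\nu_{z;s})$.
\item A flow over a dense set $J\subseteq(-\infty,0)$ has an $H$-concentrated extension of full support to $(-\infty,0)$ which is future continuous outside $J$. This \emph{future completion} is unique up to isometry.
\end{enumerate}

The next lemma is Wang's log-Harnack inequality \cite{Wa}. It holds on every metric flow, by a comparison with shifted Gaussians which is familiar in statistics; see \cite{DRS}.

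\begin{lemma}[Log-Harnack Inequality]\label{harnack}
For $y,z\in\X_t$ and $s<t$,
\begin{equation*}
4(t-s)\Ent(\nu_{z;s}|\nu_{y;s})\leq d_t(y,z)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\delta=d_t(y,z)/\sqrt{t-s}$ and let $Y$ be a random variable with law $\gamma_{0,1}$. Given a bounded Borel function $w$ on $\X_s$, choose a non-decreasing $h$ such that $h(Y)$ has law $w_*\nu_{y;s}$. The sets $\{h>c\}$ are half-lines, so \eqref{axiom} gives $\nu_{z;s}(w>c)\leq\mathbb P(h(Y+\delta)>c)$ for all $c$. By this, Jensen's inequality and a change of variable,
\begin{equation*}
\int w\,d\nu_{z;s}-\frac{\delta^2}4\leq\mathbb E\Big[h(Y+\delta)-\frac{\delta Y}2-\frac{\delta^2}4\Big]\leq\log\mathbb E\,e^{h(Y)}=\log\int e^w\,d\nu_{y;s}.
\end{equation*}
Now use the variational formula $\Ent(\eta|\nu)=\sup_w\big(\int w\,d\eta-\log\int e^w\,d\nu\big)$.
\end{proof}

\subsection{A Splitting Criterion}

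\begin{prop}[Gaussian Functions Split]\label{criterion}
Let $\X$ be an $H$-concentrated, future continuous metric flow of full support over $(-\infty,0)$, and let $J$ be a dense set of continuity times. Let $u$ be a function which is defined and $1$-Lipschitz on each $\X_t$ with $t\in J$. Suppose that, for all $s<t$ in $J$ and $y\in\X_t$, the measure $\nu_{y;s}$ satisfies \eqref{talagrand} and
\begin{equation*}
u_*\nu_{y;s}=\gamma_{u(y),t-s}.
\end{equation*}
Then $\X\simeq\widetilde\X\times\R$ for some metric flow $\widetilde\X$ over $(-\infty,0)$.
\end{prop}

\begin{proof}
Until the last paragraph all times lie in $J$. For $y,z$ in the same time-slice and $\sigma\in\R$, put
\begin{align*}
Q(y,z)&=d(y,z)^2-(u(z)-u(y))^2\geq0,\\
E_\sigma(y,z)&=Q(y,z)+(u(z)-u(y)-\sigma)^2=d(y,z)^2-2\sigma(u(z)-u(y))+\sigma^2.
\end{align*}
We call $z$ a \emph{$\sigma$-translate} of $y$ if $E_\sigma(y,z)=0$, that is, if $u(z)=u(y)+\sigma$ and $d(y,z)=|\sigma|$. For $y\in\X_t$ and $\tau=t-s>0$, consider the tilted measure
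\begin{equation*}
d\nu^\sigma_{y;s}=\exp\Big(\frac{2\sigma(u-u(y))-\sigma^2}{4\tau}\Big)\,d\nu_{y;s}.
\end{equation*}
Since $u$ is Gaussian, this is a probability measure under which $u$ has mean $u(y)+\sigma$. Hence $4\tau\Ent(\nu^\sigma_{y;s}|\nu_{y;s})=\sigma^2$.

\emph{Step 1: Translates exist on a dense set.} By \eqref{talagrand}, an optimal coupling $\pi$ of $\nu_{y;s}$ and $\nu^\sigma_{y;s}$ has $\int d^2\,d\pi\leq\sigma^2$. The means of $u$ under the two marginals differ by $\sigma$, so
\begin{equation*}
\int E_\sigma\,d\pi\leq\sigma^2-2\sigma^2+\sigma^2=0.
\end{equation*}
Thus $\pi$ moves almost every point to a $\sigma$-translate. As $\nu_{y;s}$ has full support, the points that have a $\sigma$-translate are dense in $\X_s$. This holds for every $s\in J$.

\emph{Step 2: The distances split.} Let $y,z\in\X_t$. Since $u$ has mean $u(z)$ under $\nu_{z;s}$, Lemma~\ref{harnack} gives
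\begin{equation}\label{key}
4\tau\Ent(\nu_{z;s}|\nu^\sigma_{y;s})=4\tau\Ent(\nu_{z;s}|\nu_{y;s})-2\sigma(u(z)-u(y))+\sigma^2\leq E_\sigma(y,z).
\end{equation}
If $y'$ is a $\sigma$-translate of $y$, then taking $z=y'$ shows that
\begin{equation}\label{tilt}
\nu_{y';s}=\nu^\sigma_{y;s}.
\end{equation}
For arbitrary $z$, inequality \eqref{talagrand} for $\nu_{y';s}$ and \eqref{key} now yield $W_1(\nu_{z;s},\nu_{y';s})^2\leq E_\sigma(y,z)$. Letting $s\nearrow t$ and using (M1), we obtain $d(y',z)^2\leq E_\sigma(y,z)$, which says that $Q(y',z)\leq Q(y,z)$. But $y$ is a $(-\sigma)$-translate of $y'$, so equality holds. Applying this in both variables, we find
\begin{equation}\label{pyth}
d(y',z')^2=Q(y,z)+(u(z')-u(y'))^2
\end{equation}
for any translates $y'$ of $y$ and $z'$ of $z$.

In particular, the $\sigma$-translate $T_\sigma y$ is unique and $T_\sigma$ preserves distances. By Step~1 and completeness, $T_\sigma$ is defined on all of $\X_t$. Put $\widetilde\X_t=\X_t\cap\{u=0\}$. By \eqref{pyth}, the map $(y,\sigma)\mapsto T_\sigma y$ embeds $\widetilde\X_t\times\R$ isometrically in $\X_t$. It is onto, because $x=T_{u(x)}T_{-u(x)}x$.

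\emph{Step 3: The kernels split.} Let $y\in\widetilde\X_t$. The coupling $\pi$ of Step~1 preserves the $\widetilde\X_s$-coordinate. So all the measures $\nu^\sigma_{y;s}$ have the same projection $\widetilde\nu_{y;s}$ to $\widetilde\X_s$. Explicitly,
\begin{equation*}
\int_{B\times\R}e^{\sigma u/2\tau}\,d\nu_{y;s}=e^{\sigma^2/4\tau}\,\widetilde\nu_{y;s}(B)
\end{equation*}
for all $\sigma\in\R$ and Borel sets $B\subseteq\widetilde\X_s$. Uniqueness of the Laplace transform gives $\nu_{y;s}=\widetilde\nu_{y;s}\otimes\gamma_{0,\tau}$, and then $\nu_{(y,\sigma);s}=\widetilde\nu_{y;s}\otimes\gamma_{\sigma,\tau}$ by \eqref{tilt}.

The axioms for $\X$, applied to functions and sets that do not depend on $u$, show that $\widetilde\X$ is a metric flow over $J$. It inherits full support and $H$-concentration, and $\X\simeq\widetilde\X\times\R$ over $J$. Finally, replace $\widetilde\X$ by its future completion. Then $\X$ and $\widetilde\X\times\R$ are future completions of the same flow, so they are isometric by (M2).
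\end{proof}

\section{Limits of Blow-ups}\label{sec-blow}

\subsection{Splitting in All Dimensions}\label{sec-all}

Let $(\X,(\mu^\infty_t))$ be the $\F$-limit of $(M,g_t,\mu^k_t)$. By definition \cite[Section~6]{Ba2}, the time-$t$ slices of these flows embed isometrically in a common metric space $Z_t$, which we may take complete and separable, and the following holds on each compact time-interval. There are $\eps_k\to0$ and couplings $\pi^k_t$ of $\mu^k_t$ and $\mu^\infty_t$ such that
\begin{equation}\label{Fconv}
\int W_1(\nu_{x,t;s},\nu_{y;s})\,d\pi^k_t(x,y)\leq\eps_k
\end{equation}
for all $s\leq t$ outside an exceptional set of times of measure at most $\eps_k^2$. After passing to a subsequence, the Borel--Cantelli lemma shows that almost every time is exceptional for only finitely many $k$. Among these times we fix a countable dense set $J$ of continuity times of $\X$.

For $t\in J$, the case $s=t$ of \eqref{Fconv} gives $\mu^k_t\to\mu^\infty_t$ in $W_1$. So each $y\in\X_t$ is the limit in $Z_t$ of some points $y_k\in M$. For any such points,
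\begin{equation}\label{kernelconv}
W_1(\nu_{y_k,t;s},\nu_{y;s})\to0\qquad\text{for all }s<t\text{ in }J.
\end{equation}
Indeed, the kernels are $1$-Lipschitz in their basepoints. Averaging the triangle inequality with respect to $\pi^k_t$ over $M\times B(y,\delta)$, a set of fixed positive mass, therefore bounds the upper limit in \eqref{kernelconv} by $2\delta$.

\begin{proof}[Proof of Theorem~\ref{thm-split}]
We check the hypotheses of Proposition~\ref{criterion}. First, \eqref{talagrand} passes to the limit in \eqref{kernelconv}, as it does under any weak convergence $\nu_k\to\nu$. To see this for $\eta=h\nu$ with $h$ bounded and continuous, apply it to $h\nu_k/\!\int h\,d\nu_k$ and use the lower semicontinuity of $W_2$. The general case follows by truncating and approximating $h$.

Next, put $u_k=\rho-\rho(x_k,0)$. By \eqref{weakhyp},
\begin{equation*}
\rho(x_k,0)=2\sqrt{\lambda_kF(q,0)+1}\to\infty.
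\end{equation*}
The constant in Lemma~\ref{gauss} does not depend on $t$, so the lemma also applies to $\mu^k_s$ and gives $(u_k)_*\mu^k_s\to\gamma_{0,|s|}$. For $s\in J$, extend $u_k(\cdot,s)$ to a $1$-Lipschitz function on $Z_s$. Both sequences $\mu^k_s$ and $(u_k)_*\mu^k_s$ are tight, so these functions are uniformly bounded at a point. Along a subsequence they therefore converge, uniformly on compact subsets of each $Z_s$, to a $1$-Lipschitz function $u$.

If $y_k\to y\in\X_t$, then $u_k(y_k,t)\to u(y)$, and hence $\rho(y_k,t)\to\infty$. Lemma~\ref{gauss} and \eqref{kernelconv} now give $u_*\nu_{y;s}=\gamma_{u(y),t-s}$ for $s<t$ in $J$. Proposition~\ref{criterion} yields $\X\simeq\widetilde\X\times\R$.

The regular part and its spacetime structure are determined by the metric flow \cite[Section~9]{Ba2}, so they are invariant under the translations. Hence $\reg=\widetilde\reg\times\R$ and $\s=\widetilde\s\times\R$. The first is also a product of spacetimes. Indeed, the $\R$-coordinate $u$ is a heat flow, so it is smooth on $\reg$. The product distance gives $|\nabla u|=1$ and $\nabla^2u=0$, and then $\partial_tu=\Delta u=0$.
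\end{proof}

\subsection{Smooth Convergence in Dimension Four}

From now on $n=4$ and $q$ satisfies \eqref{hyp}. Constants $c,C>0$ may depend on the shrinker and on $L$. The \emph{curvature radius} $r(x,t)$ is the supremum of all $\delta$ such that $|\Rm|\leq\delta^{-2}$ on $B_t(x,\delta)$ at all negative times in $[t-\delta^2,t+\delta^2]$. It is $1$-Lipschitz in $x$, unless $M$ is flat and $r\equiv\infty$. Since the metrics are uniformly equivalent on such a neighbourhood, there is a universal $c_0\in(0,1)$ such that
\begin{equation}\label{time}
r(x,t)\geq\delta\ \text{ and }\ |t'-t|\leq\delta^2/2\quad\Longrightarrow\quad r(x,t')\geq c_0\delta.
\end{equation}
Quantities written without a time refer to $g=g_{-1}$. Thus $r(x,t)=|t|^{1/2}\,r(\psi_t(x))$.

We use the following estimates, which hold on every four-dimensional shrinker.

\begin{prop}[Estimates of Li and Wang]\label{tools}
\leavevmode
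\begin{enumerate}[(a)]
\item \emph{Non-collapsing} \cite[Theorem~22]{LW1}. If $|\Rm|\leq\delta^{-2}$ on $B(x,\delta)$, then $\Vol B(x,\delta)\geq c\delta^4$.
\item \emph{Pseudolocality} \cite[Section~10]{LW1}, see also \cite[Theorem~1.6]{LW2}. For each $\Lambda$ there is $\eps\in(0,\frac12)$ such that, if $t\leq-1$ and $|\Rm|(\cdot,t)\leq\Lambda$ on $B_t(x,1)$, then $|\Rm|(x,\cdot)\leq\eps^{-2}$ on $[t,t+\eps^2]$.
\item \emph{Heat kernel bounds} \cite[Sections~7 and~8]{LW1}, \cite[Theorem~1.3]{LW2}. Fix $(x,t)$ and write $K(x,t;\cdot,s)=(4\pi\tau)^{-2}e^{-b(\cdot,s)}$, where $\tau=t-s$. Then
\begin{equation*}
\tau(2\Delta b-|\nabla b|^2+S)+b-4\leq0,\qquad b(x,s)\leq\frac1{2\sqrt\tau}\int_s^t\sqrt{t-t'}\,S(x,t')\,dt'.
\end{equation*}
For each $s<t$ there is $z\in M$ with $W_1(\nu_{x,t;s},\delta_z)\leq C\sqrt\tau$ and $b(\cdot,s)\geq d_s(z,\cdot)^2/5\tau-C$.
\item \emph{Integral bound} \cite[Theorem~6.23]{LW2}. Let $P^*(x_0,t_0;R)$ be the set of all $(x,t)$ with $|t-t_0|\leq R^2$ and $W_1(\nu_{x,t;t_0-R^2},\nu_{x_0,t_0;t_0-R^2})<R$. Then
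\begin{equation*}
\iint_{P^*(x_0,t_0;R)}r^{-7/2}\,dV_t\,dt\leq CR^{5/2},
\end{equation*}
with $C$ independent of $x_0$, $t_0$ and $R$.
\end{enumerate}
\end{prop}

The first part of the next lemma follows \cite[Proposition~4.4]{LW3} and also appears in \cite{BB}. The second is Perelman's entropy monotonicity \cite{Pe}, used as in \cite{MM}.

\begin{lemma}[The Kernel at the Singular Time]\label{singular}
Write $\nu_{q,0;s}=\mu_s$ and $v=(4\pi|t|)^{-2}e^{-b}$.
\begin{enumerate}
\item For $-1\leq s<t\leq0$, the density of $\nu_{q,t;s}$ at $q$ is at least $c(t-s)^{-2}$, and $W_1(\nu_{q,t;s},\delta_q)\leq C\sqrt{t-s}$.
\item $\displaystyle\int_{-\infty}^0\int_M|t|\,\Big|\Ric+\nabla^2b-\frac{g_t}{2|t|}\Big|^2\,d\mu_t\,dt<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<0$ we have $S(q,t')\leq L/(t-t')$, so the function $b$ of Proposition~\ref{tools}(c) is at most $L$ at $(q,s)$. The lower bound for $b$ then gives $d_s(z,q)\leq C\sqrt{t-s}$. This proves the first part for $t<0$, and the case $t=0$ follows by taking $t=t_i\nearrow0$.

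For the second part, let $K=K(q,t_i;\cdot,\cdot)=(4\pi\tau)^{-2}e^{-b_i}$ with $\tau=t_i-t$, and put
\begin{equation*}
w=-\big(\tau(2\Delta b_i-|\nabla b_i|^2+S)+b_i-4\big)K=2\tau\Delta K-\big(\tau(|\nabla b_i|^2+S)+b_i-4\big)K.
\end{equation*}
Proposition~\ref{tools}(c) and \eqref{upper} give $0\leq w\leq2\tau\Delta K+(A+4)K$. By Perelman's identity \cite[Section~9]{Pe},
\begin{equation*}
(-\partial_t-\Delta+S)w=\Theta:=2\tau\,|\Ric+\nabla^2b_i-g_t/2\tau|^2K.
\end{equation*}
Let $\chi_R=\chi(F/R)$ for $R\geq1$, where $\chi$ is a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{F}, we have $|\square\chi_R|\leq C/R$ and $|\Delta\chi_R|\leq C(1+|t|^{-1})$. Hence $\int\chi_R\Delta K=\int K\Delta\chi_R\to0$ as $R\to\infty$, and so $\int w\,dV_t\leq A+4$ at every time. Integrating
\begin{equation*}
\frac{d}{dt}\int w\chi_R\,dV_t=\int(w\,\square\chi_R-\Theta\chi_R)\,dV_t
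\end{equation*}
over compact time-intervals and letting $R\to\infty$, we get $\iint\Theta\leq A+4$. Now let $i\to\infty$ and apply Fatou's lemma.
\end{proof}

Every sequence that goes to infinity along the integral curve through $q$ has the form $x_k=\phi_{\log\lambda_k}(q)$ with $\lambda_k\to\infty$. We call it \emph{tame} if $\liminf_k\inf_{B(x_k,D)}r>0$ for every $D$. We first identify the limits of tame sequences, and then show that all sequences are tame.

\begin{lemma}[Limits of Tame Sequences]\label{tame}
If $(x_k)$ is tame, then a subsequence of $(M,g,x_k)$ converges smoothly to one of the shrinkers $N\times\R$ listed in Theorem~\ref{thm-ends}. In particular, the limit has $|\Rm|\leq\Lambda_0$ for a universal constant $\Lambda_0$.
\end{lemma}

\begin{proof}
Shi's estimates and Proposition~\ref{tools}(a) give a complete smooth limit $(X,g_X,x_\infty)$. On each precompact domain containing $x_\infty$, the flows also converge smoothly for $t$ near $-1$. By \eqref{upper}, the densities $v_k$ subconverge there to a solution $v_\infty\geq0$ of the conjugate heat equation. It is positive at $x_\infty$ by Lemma~\ref{singular}, hence everywhere by the strong maximum principle. Write $v_\infty=(4\pi|t|)^{-2}e^{-b_\infty}$. The integral in Lemma~\ref{singular} is finite and scale invariant, so the corresponding integral for $v_k$ over a fixed compact time-interval tends to zero. Therefore
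\begin{equation}\label{soliton}
\Ric+\nabla^2b_\infty=\frac{g^\infty_t}{2|t|},
\end{equation}
where $g^\infty_t$ is the limit flow. At $t=-1$ this says that $X$ is a shrinker.

The line is found in the usual way; compare \cite{Na,MW}. By \eqref{shrinker}, the functions $h_k=(f-f(x_k))/\sqrt{f(x_k)}$ satisfy $h_k(x_k)=0$, $|\nabla h_k|(x_k)\to1$, and $\nabla^2h_k\to0$ locally smoothly. A subsequential limit has parallel gradient of length one, so $X=N\times\R$. Restricting \eqref{soliton} to a slice shows that $N$ is a three-dimensional shrinker. The list in Theorem~\ref{thm-ends} is the classification of these; see \cite{CCZ}.
\end{proof}

\begin{lemma}[Small Curvature Radius Spreads]\label{tube}
There is $c>0$ such that, for every small $\delta>0$ and every $y$ outside a compact set depending on $\delta$,
\begin{equation*}
r(y)\leq\delta\quad\Longrightarrow\quad\int_{B(y,3)}r^{-7/2}\,dV\geq c\,\delta^{-1/2}.
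\end{equation*}
\end{lemma}

\begin{proof}
We first find an arc in $\overline B(y,2)$, of diameter at least $1$, on which $r\leq2\delta/c_0$. If $r\leq\delta$ on $\overline B(y,1)$, any minimising geodesic of length one from $y$ will do. Otherwise $r(z)=\delta$ for some $z\in\overline B(y,1)$. Using \eqref{time} in both directions, together with self-similarity, we get
\begin{equation*}
c_0\delta\leq r(\psi_t(z))\leq2\delta/c_0\qquad\text{for }-1\leq t\leq-1+\delta^2/2.
\end{equation*}
If $y$ is far enough out, then $S\leq C\delta^{-2}\leq f/2$ along this curve, and therefore
\begin{equation*}
\frac d{dt}\,2\sqrt{f(\psi_t(z))}=\frac{f-S}{|t|\sqrt f}\geq\frac12\sqrt{f(z)}>\frac2{\delta^2}.
\end{equation*}
Since $2\sqrt f$ is $1$-Lipschitz, the curve leaves $B(z,1)$. Its initial part is the required arc.

By Vitali's lemma, there are disjoint balls $B(z_j,r_j)\subseteq B(y,3)$, with $z_j$ on the arc and $r_j=r(z_j)$, such that the balls $B(z_j,3r_j)$ cover the arc. Hence $6\sum r_j\geq1$. Each $B(z_j,r_j)$ has volume at least $cr_j^4$, and $r\leq2r_j$ on it. So the integral is at least $c\sum r_j^{1/2}\geq c\,\delta^{-1/2}\sum r_j$.
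\end{proof}

\begin{prop}[Bounded Curvature at Bounded Distance]\label{bounded}
There is $c>0$ such that, for every $D$, we have $r\geq c$ on $B(\phi_\sigma(q),D)$ for all sufficiently large $\sigma$.
\end{prop}

\begin{proof}
Let $\lambda_k\to\infty$ be arbitrary. Take $\eps$ from Proposition~\ref{tools}(b) with $\Lambda=\Lambda_0+1$, and put $I=[-1-\frac23\eps^2,-1-\frac13\eps^2]$. For $t\in I$, $x\in B_t(x_k,D)$ and $s\leq t$, the monotonicity of $W_1$ and the rescaled form of Lemma~\ref{singular} give
\begin{equation*}
W_1(\nu_{x,t;s},\nu_{x_k,-1;s})\leq W_1(\delta_x,\nu_{x_k,-1;t})\leq D+C,
\end{equation*}
as soon as $\lambda_k\geq2$. Thus $(x,t)\in P^*(x_k,-1;D+C+1)$, and Proposition~\ref{tools}(d) yields
\begin{equation*}
\int_IG_{k,D}(t)\,dt\leq C_D,\qquad\text{where }G_{k,D}(t)=\int_{B_t(x_k,D)}r^{-7/2}\,dV_t.
\end{equation*}
Choose $s_k\in I$ with $\sum_{D=1}^\infty2^{-D}C_D^{-1}G_{k,D}(s_k)\leq|I|^{-1}$. Then $G_{k,D}(s_k)$ is bounded in $k$ for each $D$. By self-similarity and Lemma~\ref{tube}, the sequence $\psi_{s_k}(x_k)$ is tame.

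Lemma~\ref{tame} applies to all of its subsequences. So, for each $D$ and all large $k$, we have $|\Rm|(\cdot,s_k)\leq\Lambda_0+1$ on $B_{s_k}(x_k,D+1)$. Pseudolocality gives $|\Rm|\leq\eps^{-2}$ on $B_{s_k}(x_k,D)\times[s_k,s_k+\eps^2]$. The metrics are uniformly equivalent on this set, and its time-interval contains $[-1-\frac13\eps^2,-1+\frac13\eps^2]$. Since $D$ is arbitrary, it follows that $r\geq\eps/2$ on any ball of fixed radius around $x_k$, for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ends}]
By Proposition~\ref{bounded} the sequence is tame, so Lemma~\ref{tame} applies. Each possible limit has constant scalar curvature, equal to $\lim S(x_k)$, and this constant vanishes only for $\R^4$.
\end{proof}

It remains to check that the smooth limit is the $\F$-limit.

\begin{proof}[Proof of Theorem~\ref{thm-four}]
Start from any subsequence. By Proposition~\ref{bounded} and self-similarity, $|\Rm|\leq C/|t|$ on $B_t(x_k,D)$ for large $k$, locally uniformly in $t<0$. Hamilton's compactness theorem \cite{Ham} gives a further subsequence converging, through embeddings $\Psi_k$, to a complete flow $(X,g^\infty_t)_{t<0}$ with $|\Rm|\leq C/|t|$. As in Lemma~\ref{tame}, the densities $v_k$ subconverge to some $v_\infty>0$, equation \eqref{soliton} holds for all $t<0$, and $(X,g^\infty_{-1})=N\times\R$. The conjugate heat equation then reads $\partial_tb_\infty=|\nabla b_\infty|^2$. So $|t|\nabla b_\infty$ is independent of $t$, and $g^\infty_t$ is the flow of this shrinker.

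No mass is lost in this convergence. For $v_k$ this follows from the $W_1$-bound in Lemma~\ref{singular}. For the heat kernels, comparison with Dirichlet kernels shows that $\liminf\Psi_k^*K$ is at least the heat kernel of $X$. The latter has mass one, so the kernels converge to it in $L^1$.

Take $J$ and $Z_t$ as in Section~\ref{sec-all}, and regard $\Psi_k$ as a map into $Z_t$ for $t\in J$. For $x\in X$ and $\delta>0$ we have $\liminf_k\mu^k_t(B(\Psi_k(x),\delta))>0$. Since the measures $\mu^k_t$ are tight, the sequence $\Psi_k(x)$ is totally bounded in $Z_t$. After passing to a subsequence, the maps $\Psi_k$ therefore converge to an isometric embedding $(X,g^\infty_t)\to Z_t$ for each $t\in J$. This embedding sends $v_\infty\,dV_t$ to $\mu^\infty_t$, so its image is $\X_t$. By \eqref{kernelconv}, these embeddings also identify the conjugate heat kernels. Thus $(X,g^\infty_t)$ and $\X$ are isometric over $J$, and hence over $(-\infty,0)$ by (M2).

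In particular $N\times\R=\X_{-1}$ does not depend on the subsequences chosen. So $S(x_k)$ converges to its scalar curvature, which proves the last assertion.
\end{proof}

\end{document}
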